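\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\bR{{\mathbb R}}
\def\RP{\bR{\mathrm P}}
\def\SL{\mathrm{SL}_n(\bR)}
\def\cD{{\cal D}}
\def\cG{{\cal G}}
\def\cV{{\cal V}}
\def\dist{\mathop{\mathrm{dist}}\nolimits}
\def\Ad{\mathop{\mathrm{Ad}}\nolimits}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Hausdorff dimension of self-projective gaskets\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volumes of the cells of a fractal generated by projective maps are governed by the
growth exponent $s$ of the corresponding matrix semigroup. R.~De~Leo conjectured that such a
fractal in $\RP^{n-1}$ has dimension at least $(n-1)s/n$. We prove this, for all $n$, for
Zariski dense semigroups with the strong open set condition and for Zariski dense projective
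Anosov groups. The constant is optimal, and the inequality can fail for reducible semigroups.
As an application we show that the Rauzy gasket on $n$ letters has dimension $\log_2n+o(1)$.
\end{abstract}

\section{Introduction}

In~\cite{DD09} R.~De~Leo and I.~Dynnikov found that the chaotic plane sections of a certain
skew polyhedron are described by a fractal generated by three projective maps. It is now known
as the Rauzy gasket~\cite{AS13}. They proved that it has zero area by grouping the maps into
blocks and summing the Jacobians of the blocks with a suitable weight. Its dimension was later
bounded from above in~\cite{AHS16,Fou,PS}, and was identified with the affinity dimension
by N.~Jurga~\cite{Jur} and by Y.~Jiao, J.~Li, W.~Pan and D.~Xu~\cite{JLPX}.

Much less is known in higher dimension. Exact formulas are available for self-affine measures
in $\bR^2$ and $\bR^3$~\cite{BHR19,Rap24} and for stationary measures on $\RP^2$~\cite{LPX}. We
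know of no such formula for general self-projective sets in $\RP^{n-1}$ with $n\geqslant4$. For
the gasket $\cG_n\subset\RP^{n-1}$ on $n$ letters, the best asymptotic upper bound known to us
is $n-2+o(1)$, due to C.~Fougeron~\cite{Fou}.

Here we show that sums of Jacobians, used in~\cite{DD09} to bound the area from above, also
bound the dimension from below, whatever the shape of the cells. This is the inequality
conjectured in~\cite{DeL15}. We prove it for Zariski dense semigroups in all dimensions
(Theorem~\ref{main}). Combined with a block summation like that of~\cite{DD09}, it determines the
dimension of $\cG_n$ up to an error that tends to zero (Theorem~\ref{gasket}). The dimension
turns out to grow only logarithmically in $n$.

\section{Limit sets of semigroups of projective maps}

Throughout, $n\geqslant2$, $d=n-1$, and logarithms are to base $2$. We represent points of
$\RP^d$ by unit vectors and put $\dist(x,y)=\|x\wedge y\|$. The singular value decomposition of
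$g\in\SL$ is written as
$$gx=\sum_{k=0}^d\sigma_ku_k(x)v_k,\qquad\|g\|=\sigma_0\geqslant\ldots\geqslant\sigma_d,$$
where the covectors $u_k$ and the vectors $v_k$ form orthonormal bases. Since
$\|gx\|\sigma_d\|x\wedge y\|\leqslant\|gx\wedge gy\|\leqslant\|g\|^2\|x\wedge y\|$, the projective
action satisfies
\begin{equation}\label{lip}
\frac{\sigma_d}{\sigma_0}\dist(x,y)\leqslant\dist(gx,gy)\leqslant
\frac{\|g\|^2}{\|gx\|\,\|gy\|}\dist(x,y).
\end{equation}

Let $B$ be a closed ball in an affine chart $\{\ell\ne0\}$, and let $K$ be a compact subset of
its interior. There is $c=c(B,K)>0$ such that
\begin{equation}\label{dist}
g(B)\subset B\quad\Longrightarrow\quad\|gx\|\geqslant c\|g\|\ \text{ for all }x\in K.
\end{equation}
Indeed, $\|gx\|$ is comparable to $|\ell(gx)|$ on $B$, so $\|g\|$ is comparable to
$\|\ell\circ g\|$. The form $\ell\circ g$ has no zeros in $B$, so on $K$ it is comparable to its
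norm. The Jacobian of $g$ at $x$ equals $\|gx\|^{-n}$, so under~\eqref{dist} it is of order
$\|g\|^{-n}$.

A matrix is \emph{proximal} if it has a simple eigenvalue that exceeds all the others in modulus.
It then has an attracting point and a repelling hyperplane in $\RP^d$. Every Zariski dense
subsemigroup of $\SL$ contains proximal elements~\cite{GM89}. The \emph{limit set} $\Lambda$ of a
semigroup $\Gamma\subset\SL$ is the closure of the set of attracting points of its proximal
elements. The \emph{exponent} of $\Gamma$ is
$$s=\limsup_{R\to\infty}\frac{\log N(R)}{\log R},\qquad N(R)=\#\{g\in\Gamma\;;\;\|g\|\leqslant R\}.$$

We consider two kinds of separation.

\begin{description}
\item[Open set case.] $\Gamma$ is generated as a semigroup by finitely many matrices $A_i$, and
there is an open set $U\subset\RP^d$ meeting $\Lambda$ such that the sets $A_i(U)$ are pairwise
disjoint and contained in $U$. This is the strong open set condition. The maps need not be
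contractions.
\item[Transverse case.] $\Gamma$ is a discrete group, and every sequence of distinct elements has
a subsequence along which $g/\|g\|$ and $g^{-1}/\|g^{-1}\|$ converge to operators of rank one. The
image $x$ of the first operator and the kernel $\Pi$ of the second form a \emph{limit flag}
$(x,\Pi)$. We require that $x\notin\Pi'$ for any two distinct limit flags $(x,\Pi)$ and
$(x',\Pi')$. Projective Anosov groups and their subgroups are of this kind, see~\cite{CZZ24}.
Every point of $\Lambda$ is the point of a limit flag.
\end{description}

We shall use two known results on random products. Let $g_1,\ldots,g_N$ generate a Zariski dense
subsemigroup of $\SL$. Let $w_1,w_2,\ldots$ be independent and uniform in $\{1,\ldots,N\}$, and
put $w=(w_1,\ldots,w_m)$ and $g_w=g_{w_1}\cdots g_{w_m}$. Denote by $E_k(w)$ the span of the
singular covectors $u_0,\ldots,u_k$ of $g_w$. The \emph{angle} between two subspaces means the
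smallest angle between non-zero vectors in them.

\begin{prop}[\cite{GM89}, {\cite[Chapters 4 and 10]{BQ16}}]\label{random}
There are numbers $\lambda_0>\ldots>\lambda_d$ with zero sum such that
$\frac1m\log\sigma_k(g_w)\to\lambda_k$ almost surely. For $k<d$ the subspace $E_k(w)$ converges in
law, and for each subspace $V$ of dimension $d-k$ the limit law gives zero mass to the set
$\{E\;;\;E\cap V\ne0\}$.
\end{prop}

By compactness of the Grassmannian, the last claim holds uniformly: for every $\eta>0$ there is
$\beta>0$ such that, for all large $m$ and all $V$ of dimension $d-k$,
\begin{equation}\label{generic}
\mathrm{Prob}\bigl(\angle(E_k(w),V)<\beta\bigr)<\eta.
\end{equation}

\begin{prop}[\cite{Rap21}]\label{exact}
The unique probability measure $\nu$ on $\RP^d$ with $\nu=\frac1N\sum_ig_i\nu$ is exact
dimensional: there is $\alpha$ such that $\log\nu(B(x,r))/\log r\to\alpha$ as $r\to0$, for
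$\nu$-almost every $x$.
\end{prop}

Rapaport's theorem requires only finite support, strong irreducibility and proximality. It implies
that the support of $\nu$ has Hausdorff dimension at least $\alpha$, and that the entropy of $\nu$
at scale $2^{-t}$ is $\alpha t+o(t)$~\cite{You82}.

The following was proposed in~\cite{DeL15} on the basis of numerical experiments.

\begin{conjecture}
The attractor of a self-projective system in $\RP^{n-1}$ with the open set condition has dimension
at least $(n-1)s/n$.
\end{conjecture}

In the presence of~\eqref{dist}, the number $(n-1)s/n$ is the critical value of $t$ for the series
$\sum(\text{volume of a cell})^{t/d}$. So the conjecture says that the dimension is at least what
it would be if the cells were round. For the Rauzy gasket it gives about $1.63$, and this case has
been settled by the works quoted in the Introduction.

Some irreducibility has to be assumed. The maps $(x,y)\mapsto(x/2,y/4)$ and
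$(x,y)\mapsto(x/2,(y+2)/4)$ satisfy the strong open set condition and have $s=1$. Their attractor
has dimension $1/2<2/3$.

\section{The dimension of $\Lambda$}

\begin{theorem}\label{main}
Let $\Gamma\subset\SL$ be Zariski dense. In both the open set case and the transverse case,
$$\dim_H\Lambda\geqslant\frac{n-1}n\,s.$$
\end{theorem}

For Anosov groups, O.~Glorieux, D.~Monclair and N.~Tholozan~\cite{GMT23} gave a general lower bound
in terms of the critical exponent of $\sigma_0/\sigma_d$. That exponent is at most $(n-1)s/n$,
because $\sigma_0/\sigma_d\geqslant\sigma_0^{n/(n-1)}$.

We need two lemmas. The first says that a $k$-dimensional projection in general position keeps at
least the fraction $k/d$ of the entropy of a measure. Estimates of this kind, and their use for
long thin boxes, appear in the work of W.~He~\cite{He20} and of T.~B\'enard and W.~He~\cite{BH24}.
The minimizing subspace in the proof is borrowed from the theory of Brascamp--Lieb
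inequalities~\cite{BCCT08}.

Let $\theta$ be a compactly supported probability measure on $\bR^d$, and fix a scale. For a
subspace $W$, let $H_\theta(W)$ be the entropy of the orthogonal projection of $\theta$ to $W$, with
respect to a partition of $W$ into cubes of that scale. Changing the partition changes
$H_\theta(W)$ by a bounded amount.

\begin{lemma}\label{proj}
For $0<k<d$ there is a subspace $V$ of dimension $d-k$ with the following property. If $\dim W=k$
and $\angle(W,V)\geqslant\beta>0$, then
$$H_\theta(W)\geqslant\frac kd\,H_\theta(\bR^d)-C,$$
where $C$ depends only on $d$ and $\beta$.
\end{lemma}

\begin{proof}
Put $\phi(W)=H_\theta(W)-\frac{\dim W}dH_\theta(\bR^d)$, so that $\phi(0)=\phi(\bR^d)=0$. Choose a
subspace $V_0$, of any dimension, with $\phi(V_0)\leqslant\inf\phi+1$. Let $V$ be a subspace of
dimension $d-k$ that either contains $V_0$ or is contained in it.

Suppose that $\angle(W,V)\geqslant\beta$. If $V_0\subset V$, then $W\cap V_0=0$, and if
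$V\subset V_0$, then $W+V_0=\bR^d$. In both cases the norm of a vector of $W+V_0$ is at most
$C(\beta)$ times the sum of the norms of its projections to $W$ and $V_0$. Hence the cubes containing
these two projections of a point determine the cube of its projection to $W+V_0$, up to boundedly
many choices. Each of them separately determines the cube of the projection to $W\cap V_0$ in the
same sense. Submodularity of entropy now gives
$$\phi(W)\geqslant\phi(W+V_0)+\phi(W\cap V_0)-\phi(V_0)-C.$$
One of the first two terms on the right vanishes, and the other is at least $\phi(V_0)-1$.
\end{proof}

The second lemma is the theorem for a uniformly contracting system. Its proof splits entropy
over scales and linearizes on small cubes, as in~\cite{HS12,BHR19}.

\begin{lemma}\label{system}
Let $g_1,\ldots,g_N\in\SL$ generate a Zariski dense semigroup and map a closed ball $B$ of an
affine chart into its interior as contractions. Let $K\subset B$ be their attractor, and suppose
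that the sets $g_iK$ are pairwise disjoint. Then
$$\dim_HK\geqslant\frac dn\cdot\frac{\log N}{\log\max_i\|g_i\|}.$$
\end{lemma}

\begin{proof}
The stationary measure $\nu$ is supported on $K$. Let $\alpha$ be its dimension, and put
$$\chi_k=\lambda_0-\lambda_k,\qquad\bar\chi=\frac1d\sum_{k=1}^d\chi_k=\frac nd\,\lambda_0.$$
Since $\lambda_0\leqslant\log\max_i\|g_i\|$, it is enough to prove that
$\alpha\bar\chi\geqslant\log N$.

We work in the chart containing $B$. For a point $x$ of a Euclidean space, $\cD_t(x)$ denotes the
dyadic cube of side $2^{-\lfloor t\rfloor}$ that contains $x$. Let $X$ have law $\nu$, and let $w$ be
an independent random word of length $m$. Then $Y=g_wX$ also has law $\nu$. Fix small
$\epsilon,\eta>0$ and put
$$T=m(\chi_d+\epsilon),\qquad t_k=m(\chi_d-\chi_k),\qquad t_1>\ldots>t_d=0.$$
Below, $O(1)$ and $o(m)$ may depend on $\epsilon$ and $\eta$, but not on $w$.

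Call $w$ \emph{good} if
\begin{itemize}
\item $|\log(\sigma_0/\sigma_k)(g_w)-m\chi_k|\leqslant\epsilon m/2$ for all $k$;
\item $\log(\sigma_0/\sigma_d)(g_v)\leqslant m(\chi_d+\epsilon/2)$ for all prefixes $v$ of $w$.
\end{itemize}
By Proposition~\ref{random}, the probability that $w$ is good tends to $1$.

\smallskip
\emph{The cube of $Y$ determines the word.}
Let $w$ be good and let $w'\ne w$ have the same length. Apply the left inequality in~\eqref{lip} to
their longest common prefix. It shows that $g_wK$ and $g_{w'}K$ are at distance at least
$c\,2^{-m(\chi_d+\epsilon/2)}$. For large $m$ this exceeds the diameter of a cube of level $T$. By
Fano's inequality $H(w\,|\,\cD_T(Y))=o(m)$, and therefore
\begin{equation}\label{split}
\alpha T+o(m)=H(\cD_T(Y))\geqslant m\log N+H(\cD_T(Y)\,|\,w)-o(m).
\end{equation}

\emph{The entropy inside a cell.}
Fix a good $w$ and put $f_k=u_k/u_0$, where $u_k$ are the singular covectors of $g_w$. As
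$\sigma_1/\sigma_0$ is exponentially small, \eqref{dist} shows that $|u_0|$ is bounded below on a
fixed neighborhood of $K$. On that neighborhood the first two derivatives of $(f_1,\ldots,f_d)$, and
the inverse of its first derivative, are bounded independently of $w$.

In the orthonormal basis $v_0,\ldots,v_d$ we have
$$g_wx=\Bigl(1:\frac{\sigma_1}{\sigma_0}f_1(x):\ldots:\frac{\sigma_d}{\sigma_0}f_d(x)\Bigr).$$
So $\cD_T(g_wX)$ determines $f_k(X)$ with error $O(2^{-T}\sigma_0/\sigma_k)=O(2^{-t_k})$. Put
$$Z_t=\bigl(\cD_{\min(t,t_k)}(f_k(X))\bigr)_{1\leqslant k\leqslant d}.$$
Then
\begin{equation}\label{cell}
H(\cD_T(g_wX))\geqslant H(Z_{t_1})-O(1).
\end{equation}

If $d=1$, then \eqref{split} already proves the lemma as $\epsilon\to0$. Let $d\geqslant2$ and
$\epsilon<\chi_d-\chi_{d-1}$. Cut $[\epsilon m,t_1]$ into segments $[t,t']$ whose endpoints are fixed
multiples of $m$, so that $t'\leqslant2t$ and each segment lies in some $[t_{k+1},t_k]$. Consider one
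such segment, and put $F=(f_1,\ldots,f_k)$.

The variable $Z_{t'}$ determines both $Z_t$ and $\cD_{t'}(F(X))$, while
$H(Z_t\,|\,\cD_t(X))=O(1)$. Hence
\begin{equation}\label{step}
H(Z_{t'})-H(Z_t)=H(Z_{t'}\,|\,Z_t)\geqslant H\bigl(\cD_{t'}(F(X))\,|\,\cD_t(X)\bigr)-O(1).
\end{equation}
Let $Q$ be a cube of level $t$ with $\nu(Q)>0$. Let $\nu_Q$ be the conditional measure on $Q$, and
fix a point $x_Q\in Q\cap K$ independently of $w$. On $Q$ the map $F$ differs from its linearization
at $x_Q$ by $O(2^{-2t})=O(2^{-t'})$. Thus the entropy of $\cD_{t'}(F(X))$, given $X\in Q$, equals
$H_{\nu_Q}(W)+O(1)$ at scale $2^{-t'}$. Here $W$ is spanned by the gradients of $f_1,\ldots,f_k$ at
$x_Q$.

\smallskip
\emph{Averaging over the word.}
Lemma~\ref{proj} assigns to $\nu_Q$ a subspace $V_Q$ of dimension $d-k$, which does not depend on
$w$. Identify the cotangent space at $x_Q$ with the space of linear forms on $\bR^n$ that vanish at
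$x_Q$. This distorts angles by a bounded factor. The differential of $f_j$ becomes a multiple of
$u_j-f_j(x_Q)u_0$, so $W$ becomes a subspace of $E_k(w)$.

By~\eqref{generic} there is $\beta'>0$ such that, for large $m$ and for each $Q$, with probability at
least $1-2\eta$ the word $w$ is good and $\angle(W,V_Q)\geqslant\beta'$. Entropies are non-negative.
So, counting bad words as zero, the mean over $w$ of the right-hand side of~\eqref{step} is at least
$$(1-2\eta)\frac kd\,H\bigl(\cD_{t'}(X)\,|\,\cD_t(X)\bigr)-O(1)=(1-2\eta)\frac kd\,\alpha\,(t'-t)-o(m).$$
Now add these estimates over all segments. Since
$$\sum_{k=1}^{d-1}\frac kd\,(t_k-t_{k+1})=\frac1d\sum_{k=1}^dt_k=m(\chi_d-\bar\chi),$$
inequalities \eqref{split} and~\eqref{cell} give, as $m\to\infty$,
$$\alpha(\chi_d+\epsilon)\geqslant\log N+(1-2\eta)\,\alpha\,(\chi_d-\bar\chi-\epsilon).$$
Letting $\epsilon$ and $\eta$ tend to zero, we obtain $\alpha\bar\chi\geqslant\log N$.
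\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We shall find in $\Gamma$ a system as in Lemma~\ref{system} that has almost $N(R)$ elements, all of
norm $O(R)$. Correcting elements by means of a fixed finite set is a device of H.~Abels, G.~Margulis
and G.~Soifer~\cite{AMS95}. All constants below are independent of $R$.

Choose a proximal $P\in\Gamma$ with attracting point $q$ and repelling hyperplane $\Pi$. In the open
set case take $q\in U$. Let $B$ be a closed ball centered at $q$ in the chart $\RP^d\setminus\Pi$,
contained in $U$ in the open set case. Let $B'$ be the concentric ball of half the radius. On compact
subsets of the chart, $P^j$ converges to the constant $q$ together with its derivative.

By irreducibility and compactness there are a finite set $S\subset\Gamma$ and $c>0$ with two
properties. Every unit covector $u$ has $|u(e'q)|\geqslant c$ for some $e'\in S$, and every point $y$
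has $\dist(ey,\Pi)\geqslant c$ for some $e\in S$.

Given $a\in\Gamma$, choose $e'$ for the top singular covector of $a$, and then choose $e$ for the
point $ae'q$. By~\eqref{lip}, the map $eae'$ is uniformly Lipschitz on a neighborhood of $q$ that does
not depend on $a$. Hence there is $j$, also independent of $a$, such that
$$\hat a=P^je\,a\,e'P^j$$
maps $B$ into $B'$ as a contraction. The norms of $a$ and $\hat a$ are comparable, and the map
$a\mapsto\hat a$ has bounded multiplicity.

Put $L=B'$ in the open set case and $L=B'\cap\Lambda$ in the transverse case. We claim that there is a
set $\cV$ of elements $\hat a$ such that
\begin{equation}\label{family}
\#\cV\geqslant\frac{N(R)}{C\log R},\qquad\|v\|\leqslant CR\ \ (v\in\cV),
\end{equation}
and the sets $v(L)$, $v\in\cV$, are pairwise disjoint.

\smallskip
\emph{Open set case.}
Call two words in the generators \emph{incomparable} if neither is a prefix of the other. Such words
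send $U$ to disjoint sets. There are at least two generators, since $\Gamma$ is Zariski dense.

Let $M$ be a finite set of words representing distinct elements of norm at most $R$. Consider the
words $wi$, where $w\in M$ and $i$ is a letter. If some word of $M$ begins with $wi$, assign to $wi$ a
shortest such word $w'$. Then $w$ is the longest proper prefix of $w'$ in $M$, so this assignment is
injective. It follows that at least $2\,\#M-\#M=\#M$ of the words $wi$ begin no word of $M$. These
words are pairwise incomparable.

Among them keep those $a$ that share the most frequent value of $e$. The corresponding words $\hat a$
are still incomparable, and they form $\cV$. (The final estimate below, applied to arbitrary finite
$M$, shows that $N(R)$ is finite. So we may take $\#M=N(R)$.)

\smallskip
\emph{Transverse case.}
Keep only those $a$ whose norms lie in the most populated dyadic range below $R$. It suffices to show
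that each $v(L)$, where $v=\hat a$, meets boundedly many of the other such sets. For this we show that
if $v(L)$ meets $v'(L)$, then $h=v^{-1}v'$ lies in a finite set independent of $R$.

Otherwise there are distinct $h_k=v_k^{-1}v_k'$ and points $x_k,x_k'\in L$ with $v_kx_k=v_k'x_k'$ in
$\RP^d$. Pass to a subsequence along which $x_k\to x\in L$ and $h_k$ has a limit flag $(x^+,\Pi^+)$.
The norms of $v_k$ and $v_k'$ are comparable, so by~\eqref{dist} the norms $\|h_k^{-1}x_k\|$ are
bounded. As $\|h_k^{-1}\|\to\infty$, we get $x\in\Pi^+$. Since $x$ is the point of a limit flag,
transversality forces $x=x^+$.

Choose unit vectors $z_k$ with $\|h_kz_k\|=\|h_k\|$. The directions of $h_kz_k$ tend to $x^+\in B'$.
Applying \eqref{dist} to a slightly larger ball than $B'$, we obtain
$$\|v_k'\|\geqslant\|v_kh_kz_k\|\geqslant c\,\|v_k\|\,\|h_k\|.$$
This is impossible, because $\|h_k\|\to\infty$. The claim is proved.

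\smallskip
It remains to ensure Zariski density. By Burnside's theorem, $\Ad(\SL)$ spans the algebra of
endomorphisms of $\mathfrak{sl}_n(\bR)$. As $\Gamma$ is Zariski dense, we can choose successively
$b_0,\ldots,b_p\in\Gamma$ so that the points $b_iq$ are distinct and lie outside $\Pi$, and the
operators $\Ad(b_ib_0^{-1})$ span this algebra. Fix $l$ so large that the elements $r_i=P^lb_iP^l$
contract $B$ onto pairwise disjoint subsets of $B'$.

Consider the system $\{vr_i\;;\;v\in\cV,\ 0\leqslant i\leqslant p\}$. The Zariski closure of the
semigroup it generates is an infinite group. It contains the conjugates of all the $b_ib_0^{-1}$ by one
and the same element $vP^l$. Its Lie algebra is therefore non-zero and invariant under all
endomorphisms, so the group is $\SL$.

The attractor $K$ of the system is the closure of the attracting points of its words, so
$K\subset\Lambda$. The sets $r_iK$ are disjoint subsets of $L$, and hence the sets $vr_iK$ are pairwise
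disjoint. By Lemma~\ref{system} and~\eqref{family},
$$\dim_H\Lambda\geqslant\frac dn\cdot\frac{\log N(R)-\log\log R-O(1)}{\log R+O(1)}.$$
Taking the upper limit as $R\to\infty$ proves the theorem.
\end{proof}

\subsection{Sharpness of the constant}

Take $N\geqslant2$ similarities of ratio $\rho$ that map a ball of $\bR^d$ to disjoint subsets of its
interior. Perturb them slightly so that they generate a Zariski dense subsemigroup of $\SL$. As the
perturbation tends to zero, the contraction rates give
$$\dim_H\Lambda\leqslant\frac{\log N}{\log(1/\rho)}+o(1).$$
A word of length $m$ has Jacobian $(\rho+o(1))^{md}$, so by~\eqref{dist} its norm is of order
$(\rho+o(1))^{-md/n}$. Thus
$$s=\frac nd\cdot\frac{\log N}{\log(1/\rho)}+o(1),$$
and the factor $(n-1)/n$ in Theorem~\ref{main} cannot be increased.

\section{The gaskets $\cG_n$}

Let $n\geqslant3$, and let $\Delta\subset\RP^{n-1}$ be the closed simplex of non-negative vectors.
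Denote by $A_i$ the matrix that replaces the $i$th coordinate of a vector by the sum of all its
coordinates:
$$A_ie_i=e_i,\qquad A_ie_j=e_j+e_i\quad(j\ne i).$$
These are the Arnoux--Rauzy matrices. Let $s_n$ be the exponent of the semigroup they generate, and put
$$\cG_n=\bigcap_{m\geqslant1}\ \bigcup_{|w|=m}A_w(\Delta).$$
For $n=3$ the $A_i$ are the maps $\psi_i$ of~\cite{DD09}, written in the basis $(0,1,1)$, $(1,0,1)$,
$(1,1,0)$.

\begin{theorem}\label{gasket}
For every $n\geqslant3$,
$$\frac{n-1}n\,s_n\leqslant\dim_H\cG_n\leqslant\overline{\dim}_B\,\cG_n\leqslant s_n.$$
Both dimensions are equal to $\log_2n+O(n^{1-\log_23})$ as $n\to\infty$.
\end{theorem}

We first estimate $s_n$ and the size of the cells.

\subsection{Growth of norms}

Let $h_j(w)$ be the sum of the $j$th column of $A_w$. In place of the norm we use the weight
$$\Phi(w)=\frac1{n-1}\sum_jh_j(w),$$
and we put $y_j=\Phi-h_j$, so that $\sum_jy_j=\Phi$. Appending a letter $i$ to $w$ adds $h_i$ to each
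$h_j$ with $j\ne i$. Consequently
\begin{equation}\label{rec}
\Phi(wi)=\Phi(w)+h_i(w),\qquad y_i(wi)=\Phi(w),\qquad y_j(wi)=y_j(w)\quad(j\ne i).
\end{equation}
By induction $y_j>0$. Hence $\frac{n-1}n\Phi\leqslant\max_jh_j\leqslant\Phi$, and $\Phi(w)$ is
comparable to $\|A_w\|$. Also $\Phi(wi)\leqslant2\Phi(w)$.

The matrix $A_i$ maps the interior of $\Delta$ into the part of it where $x_i>\sum_{j\ne i}x_j$. These
parts are disjoint, so incomparable words give distinct matrices.

The next estimate is not new. The number $s_n$ is the growth exponent of the Markoff--Hurwitz equation
in $n+1$ variables (see~\cite{GMR19,Fou}), and its asymptotics were found by A.~Baragar~\cite{Bar98}.
We include a short proof.

\begin{prop}\label{growth}
We have $s_n\geqslant\log_2n$ for all $n$, and $s_n\leqslant\log_2n+16\,n^{1-\log_23}$ for large $n$.
\end{prop}

\begin{proof}
The $n^m$ words of length $m$ have $\Phi=O(2^m)$, which gives the lower bound.

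For the upper bound, split each word into maximal blocks of equal letters. Let $w$ end with the letter
$i$, and put $z_j=y_j(w)/\Phi(w)$. By~\eqref{rec} we have $z_i\geqslant1/2$, so
$\sum_{j\ne i}z_j\leqslant1/2$. Appending the block $j^m$ multiplies $\Phi$ by $1+m(1-z_j)$.

For $t>1$ the function $G(z)=\sum_{m\geqslant1}(1+m(1-z))^{-t}$ is convex and increasing on $[0,1/2]$.
Therefore
$$\sum_{j\ne i}\sum_{m\geqslant1}\Phi(wj^m)^{-t}\leqslant c(t)\,\Phi(w)^{-t},\qquad
c(t)=(n-2)G(0)+G(1/2).$$
If $c(t)<1$, summation over the number of blocks gives $\sum_w\Phi(w)^{-t}<\infty$, and so
$s_n\leqslant t$.

For $t\geqslant3$ we have $\sum_{m\geqslant3}m^{-t}\leqslant\frac52\,3^{-t}$, whence
$$c(t)\leqslant n2^{-t}+\frac52\,(n+2^t)\,3^{-t}.$$
Take $t=\log_2n+\epsilon$ with $\epsilon=16\,n^{1-\log_23}$. For large $n$ we have $\epsilon\leqslant1$,
and then
$$c(t)\leqslant1-\frac\epsilon2+\frac{15}2\,n^{1-\log_23}<1.\qedhere$$
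\end{proof}

\subsection{Size of the cells and dimension of $\cG_n$}

The oscillation seminorm in the next proof goes back to A.~Avila and V.~Delecroix~\cite{AD}.

\begin{prop}\label{diam}
The diameter of $A_w(\Delta)$ is $O(1/\Phi(w))$.
\end{prop}

\begin{proof}
For a linear form $u$ with coefficients $u_1,\ldots,u_n$, put $\mathrm{osc}\,u=\max u_j-\min u_j$. If $u$
vanishes at a point of $\Delta$, then $\min u_j\leqslant0\leqslant\max u_j$, and so
$|u_j|\leqslant\mathrm{osc}\,u$. Subtracting $u_i$ from all the coefficients of $u\circ A_i$ leaves the
numbers $u_j$, $j\ne i$, and $0$. So for such $u$ we have
$\mathrm{osc}(u\circ A_i)\leqslant\mathrm{osc}\,u$.

Let $x\in A_w(\Delta)$ be normalized by $\sum_jx_j=1$, and let $u(\xi)=\xi_l-x_l\sum_j\xi_j$. Then
$\mathrm{osc}\,u=1$, and $u\circ A_v$ vanishes at a point of $\Delta$ for every prefix $v$ of $w$. Hence
$|u(A_we_j)|\leqslant1$ for all $j$ and $l$. This means that each coordinate of $x$ differs by at most
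$1/h_j$ from the same coordinate of the vertex $A_we_j/h_j$. Now take $j$ with $h_j$ largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gasket}]
The weight $\Phi$ tends to infinity along every infinite word. So $\cG_n$ is covered by the cells of
those words at which $\Phi$ first reaches $1/\delta$. These words are incomparable and have
$\Phi\leqslant2/\delta$, so there are at most $N(C/\delta)$ of them. By Proposition~\ref{diam} their cells
have diameter $O(\delta)$. This proves the upper bound.

For the lower bound we apply Theorem~\ref{main}, with $U$ the interior of $\Delta$. The matrix
$A_1\cdots A_n$ is positive, so $U$ meets $\Lambda$. The attracting point of a proximal $A_w$ lies in
every $A_w^k(\Delta)$, so $\Lambda\subset\cG_n$. Only Zariski density remains to be checked.

Let $f_j$ be the sum of all coordinates except the $j$th one, and let $X_{ij}$ be the operator
$\xi\mapsto f_j(\xi)e_i$. These operators form a basis of $\mathfrak{gl}_n(\bR)$, and
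$$X_{ij}X_{kl}=(1-\delta_{jk})X_{il}.$$
Since $A_i^m=I+mX_{ii}$, the Lie algebra of the Zariski closure contains all the $X_{ii}$. For distinct
$i,j,k$ it therefore contains
$$[X_{ii},X_{jj}]=X_{ij}-X_{ji},\qquad[X_{kk},X_{ij}-X_{ji}]=(X_{kj}+X_{jk})-(X_{ki}+X_{ik}).$$
Together these elements span a space of dimension $n+\binom n2+\bigl(\binom n2-1\bigr)=n^2-1$, which is
all of $\mathfrak{sl}_n(\bR)$.

The asymptotic formula now follows from Proposition~\ref{growth}, because
$(\log_2n)/n=O(n^{1-\log_23})$.
\end{proof}

We do not determine $\dim_H\cG_n$ exactly for any fixed $n\geqslant4$. It is natural to expect that it
equals the affinity dimension, as it does for $n=3$.

\end{document}
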